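\documentclass[10pt,letterpaper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}

\title[A sharp transition for quasi-stationary distributions]{A sharp transition for the uniqueness of quasi-stationary distributions of spatial populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subcritical branching process has a continuum of quasi-stationary distributions (QSDs). Groisman, Rolla and Terra showed that only one remains when the individuals are placed on $\Z^d$ and the population is seen modulo translations. We ask whether this persists when individuals at the same site share a random environment, and we classify all QSDs of branching random walks in a bounded i.i.d.\ space-time environment. The subcritical process has a unique QSD if and only if the associated directed polymer is in weak disorder. In strong disorder it has exactly one QSD for each absorption rate up to the maximal one, and each of them is exponentially localized in space. Thus arbitrarily weak noise destroys uniqueness in dimensions one and two, while in higher dimensions uniqueness is lost exactly at the localization transition of the polymer.
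\end{abstract}

\maketitle

\section{Introduction}

A population that dies out almost surely has no interesting equilibrium, and its long-time behavior is described by conditioning on survival. Let $P$ be the sub-Markovian transition matrix of such a population on the countable set $\cS$ of its non-empty states. A probability measure $\nu$ on $\cS$ is a \emph{quasi-stationary distribution} (QSD) if
\[\nu P=\rho\,\nu\]
for some $\rho>0$, which we call the \emph{survival factor} of $\nu$. Started from $\nu$, the population is alive at time $n$ with probability $\rho^n$, and its conditional law is again $\nu$.

For birth-and-death processes the picture is complete. There is no QSD, or exactly one, or a family indexed by an interval of absorption rates, and uniqueness is decided by the speed of return from infinity~\cite{Cav,vD}. The subcritical Galton--Watson process has a continuum of QSDs~\cite{SVJ}, all of which are described in~\cite{Mai}. Such descriptions have since been obtained for certain branching Markov chains~\cite{HY} and, by solving a differential equation, for stable continuous-state branching processes in a non-spatial Brownian environment~\cite{Li}.

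General theory says less about spatial populations. The existence theorem of~\cite{FKMP} needs the absorption time to diverge as the initial state leaves finite sets, whereas two distant individuals die quickly. The criterion of~\cite{CV16} needs a fast return from infinity, and that of~\cite{CV23} gives uniqueness among the QSDs that integrate a Lyapunov function. The representation in~\cite{BAJ} is general, but it requires the identification of a Martin boundary.

The spatial examples that have been solved all point the same way. The subcritical contact process modulo translations has a Yaglom limit~\cite{FKM,SS,AEGR}, and Arrejor\'ia, Groisman and Rolla~\cite{AGR} proved that it has no other QSD. Groisman, Rolla and Terra~\cite{GRT} asked whether geometric structure is by itself enough for uniqueness. They showed that it is for the branching process with genealogy and for the branching random walk. In these models two families that survive for a long time end up far apart, which a QSD cannot accommodate. This leaves open how robust the phenomenon is, and what decides uniqueness when the speed of absorption does not.

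We answer both questions for branching random walks in a space-time random environment. In this model the individuals still do not affect each other, but those that share a site have good and bad years together. The deciding property turns out to be delocalization of a directed polymer.

\bigskip

Let $(Q_{n,x})_{n\ge1,\,x\in\Z^d}$ be i.i.d.\ random probability measures on $\N_0$, called the \emph{environment}, and let $\omega_{n,x}=\sum_k kQ_{n,x}(k)$. We write $Q$ and $\omega$ for generic copies, and $m=\E\omega$. We assume throughout that there is a constant $B\ge3$ such that, almost surely,
\begin{equation}\label{eq_H}
Q(0)\ge 1/B,\qquad \omega\ge 1/B,\qquad \textstyle\sum_k k^2Q(k)\le B.
\end{equation}
In particular $\omega\le B$. The \emph{branching random walk in random environment} (BRWRE) evolves as follows. Between times $n-1$ and $n$, each particle jumps to a uniformly chosen neighboring site $x$, where it is replaced by a number of children with law $Q_{n,x}$. Given the environment, all these choices are independent. This is the model of~\cite{BGK,CY11}, except that we read the environment at the arrival site rather than at the departure site.

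Let $\eta_n(x)$ be the number of particles at $x$ at time $n$. Averaged over the environment, $(\eta_n)$ is a translation-invariant Markov chain, whose law we denote by $\PP^\eta$ or $\PP^\nu$ according to the initial condition. As in~\cite{GRT}, we take $\cS$ to be the set of finite non-empty configurations \emph{modulo translations}, and we use the same symbol for a class and for any of its representatives. For $u:\Z^d\to[0,\infty)$ we write $|u|=\sum_xu(x)$. The sup norm of a site is $\|x\|$, and $\diam\eta$ is the diameter of the support of $\eta$, with $\diam 0=0$. The integral of $g$ against a measure $\mu$ is written $\mu(g)$.

Let $p$ be the step distribution of simple random walk. Given the environment, the mean number of descendants at $(n,y)$ of a particle at $(0,x)$ is
\[Z_n(x,y)=\sum_{x=x_0,x_1,\dots,x_n=y}\ \prod_{i=1}^n p(x_i-x_{i-1})\,\omega_{i,x_i}.\]
Put $Z_n^x=\sum_yZ_n(x,y)$ and $Z_n=Z_n^0$. This is the partition function of a \emph{directed polymer}. Its \emph{free energy} $f=\lim_n\frac1n\E\log Z_n$ exists and is at most $\log m$~\cite{CSY}. The BRWRE dies out if $f<0$ and may survive if $f>0$~\cite{CY11}.

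The martingale $W_n=m^{-n}Z_n$ has a limit which is either a.s.\ positive (\emph{weak disorder}) or a.s.\ zero (\emph{strong disorder}). We use two known facts about this dichotomy.
\begin{itemize}
\item In weak disorder, $f=\log m$ and $(W_n)$ is uniformly integrable \cite[Proposition~3.1]{CY06}.
\item In strong disorder, $f<\log m$. This is due to Comets and Vargas~\cite{CVa} for $d=1$, to Lacoin~\cite{Lac} for $d=2$, and to Junk and Lacoin \cite[Theorem~2.1]{JL} for $d\ge3$.
\end{itemize}
Finally, define
\[\Lambda(q)=\lim_{n\to\infty}\frac1n\log\E Z_n^q\quad(q\ge0),\qquad\qquad \rho_*=\min_{0\le q\le1}e^{\Lambda(q)}.\]
Our main result lists all the QSDs of the model.

\begin{theorem}\label{thm_main}
Consider the BRWRE modulo translations in any dimension $d\ge1$, under assumption~\eqref{eq_H}.
\begin{enumerate}
\item[(a)] If $f\ge0$, there is no QSD.
\item[(b)] If $f<0$ and weak disorder holds, there is exactly one QSD. Its survival factor is $m$, and it is the limit of $\PP^\eta(\eta_n\in\cdot\mid\eta_n\ne0)$ for every $\eta\in\cS$.
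\item[(c)] If $f<0$ and strong disorder holds, then $\rho_*<1$. For each $\rho\in[\rho_*,1)$ there is exactly one QSD $\nu_\rho$ with survival factor $\rho$, and there are no other QSDs.
\end{enumerate}
\end{theorem}

For a deterministic environment, part (b) is the discrete-time counterpart of \cite[Theorem~1.3]{GRT}. The known phase diagram of the polymer~\cite{CSY,CY06,JL} now tells us exactly how much noise that conclusion tolerates.

\begin{cor}
Suppose that $m<1$. If $d\le2$, the QSD is unique if and only if $\omega$ is a.s.\ constant. If $d\ge3$, let $Q$ be Poisson with mean $me^{\beta\xi}/\E e^{\beta\xi}$, where $\beta\ge0$ and $\xi$ is bounded and has no atoms, and let $\beta_c\in(0,\infty)$ be the critical point of the polymer with potential $\xi$. Then the QSD is unique if and only if $\beta\le\beta_c$.
\end{cor}

The mean population size is $m^n|\eta_0|$ for every $\beta$, so it does not detect this transition.

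Our second result describes the QSDs in strong disorder. For $\rho\in[\rho_*,1)$, let $q(\rho)\in(0,1]$ be the smallest solution of $\Lambda(q)=\log\rho$.

\begin{theorem}\label{thm_shape}
In case \textup{(c)}, for each $\rho\in[\rho_*,1)$ there is $\varepsilon>0$ with $\nu_\rho(e^{\varepsilon\diam\eta})<\infty$. The moment $\nu_\rho(|\eta|^a)$ is finite for $0<a<q(\rho)$. If $\rho>\rho_*$, it is infinite for $a>q(\rho)$.
\end{theorem}

The reason for the transition is the following. A QSD whose size has tail index $q$ describes a population that was once very large and went through an environment tilted by $Z_n^q$. One favorable corridor of length $n$ has weight $e^{n\Lambda(q)}$. Two distant corridors that carry comparable populations see independent environments, and their weight is at most $e^{2n\Lambda(q/2)}$. If $\Lambda$ is not linear on $[0,q]$, the second weight is exponentially smaller, so the population stays in one piece and the obstruction of~\cite{AGR,GRT} disappears. In weak disorder $\Lambda$ is linear on $[0,1]$, and we show that the obstruction is present. Uniqueness for each $\rho$ in strong disorder is a separate matter, which we reduce to a Liouville property of a dual chain.

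\bigskip

We need two auxiliary facts. The first says that there is no intermediate behavior for $\Lambda$. For $q>0$ let $S_n(q)=\sum_y\E Z_n(0,y)^q$.

\begin{prop}\label{prop_Lambda}
The limit $\Lambda$ exists and is convex and continuous. For $q>0$ we have $S_n(q)=e^{n\Lambda(q)+o(n)}$, and $\Lambda(q)/q\downarrow f$ as $q\downarrow0$. Moreover:
\begin{enumerate}
\item[(i)] in weak disorder, $\Lambda(q)=q\log m$ on $[0,r]$ for some $r\in(1,2]$;
\item[(ii)] in strong disorder, $\Lambda(q)/q$ is strictly increasing on $(0,\infty)$.
\end{enumerate}
\end{prop}

Part (i) also follows from~\cite{Ju1}. The second fact controls the number of particles.

\begin{prop}\label{prop_moments}
Let $s\in(0,1]$ and $0<\rho<\min_{[0,s]}e^{\Lambda}$. Then
\begin{enumerate}
\item[(i)] $\liminf_n\frac1n\log\E(1\wedge Z_n)^s>\log\rho$;
\item[(ii)] there is $C$ such that every finite measure $\mu$ on $\cS$ with $\mu P\le\rho\mu$ satisfies $\mu(|\eta|^s)\le C\mu(1)$.
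\end{enumerate}
\end{prop}

If $\rho<\rho_*$, we may take $s=1$. Then $\mu(|\eta|)<\infty$ and $m\mu(|\eta|)=\mu P(|\eta|)\le\rho\mu(|\eta|)$, while $\rho<m$. Hence
\begin{equation}\label{eq_lower}
\text{no finite measure $\mu\neq0$ satisfies $\mu P\le\rho\mu$ with $\rho<\rho_*$.}
\end{equation}
Every survival factor is less than $1$ because $Q(0)>0$, so it lies in $[\rho_*,1)$. Since $\Lambda(q)/q\downarrow f$, this interval is non-empty exactly when $f<0$. This proves Theorem~\ref{thm_main}(a).

Section~\ref{sec_weak} proves Theorem~\ref{thm_main}(b). Section~\ref{sec_exist} proves the existence part of Theorem~\ref{thm_main}(c) together with Theorem~\ref{thm_shape}, and Section~\ref{sec_unique} proves the uniqueness part. The two propositions are proved in Section~\ref{sec_polymer}, which does not depend on the sections before it. Irreducibility on $\cS$ is never used. Constants $c$ and $C$ may change from line to line.

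\section{The QSD in weak disorder}\label{sec_weak}

In this section weak disorder holds and $f<0$, so that $\rho_*=m<1$. We need a Yaglom limit, and a version of the observation in~\cite{AGR,GRT} that distinct surviving families separate.

\begin{lemma}\label{lem_Yaglom}
There is a finite measure $\mu\ne0$ with $\mu P=m\mu$ such that, for every $\eta\in\cS$, $m^{-n}P^n(\eta,\cdot)\to|\eta|\,\mu$ in total variation.
\end{lemma}

\begin{lemma}\label{lem_spread}
There is $c>0$ such that, for every $L$ and all $n$ large enough depending on $L$, we have $\PP^\eta(\diam\eta_n>L)\ge c$ whenever $|\eta|\ge m^{-n}$.
\end{lemma}

Both lemmas are proved after the theorem.

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
By Lemma~\ref{lem_Yaglom}, $\mu/\mu(1)$ is a QSD with survival factor $m$, and it is the limit of the conditional laws. Let $\nu$ be any QSD. Its survival factor $\rho$ is at least $m$ by~\eqref{eq_lower}.

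Suppose that $\rho>m$, and put $a_n=\rho^{-n}\nu(|\eta|\ge m^{-n})$. By Lemma~\ref{lem_spread}, for large $n$,
\[c\,a_n\le\rho^{-n}\PP^\nu(\diam\eta_n>L)=\nu(\diam\eta>L).\]
Since $L$ is arbitrary, $a_n\to0$. Splitting according to the size of $\eta$, we obtain
\[1=\rho^{-n}\PP^\nu(\eta_n\ne0)\le\rho^{-n}\nu(1\wedge m^n|\eta|)\le\frac1m\sum_{k=0}^n\Big(\frac m\rho\Big)^{n-k}a_k\longrightarrow0,\]
which is absurd. So $\rho=m$, and $\nu=\sum_\eta\nu(\eta)m^{-n}P^n(\eta,\cdot)$ for all $n$. Fatou's lemma gives $\nu(|\eta|)<\infty$. Since $m^{-n}P^n(\eta,\cS)\le|\eta|$, dominated convergence then gives $\nu=\nu(|\eta|)\,\mu$.
\end{proof}

Let $\sigma_n(x)$ be the probability, given the environment, that a particle at $(0,x)$ has descendants at time $n$. Then $\sigma_n(x)\le1\wedge Z_n^x$. By Proposition~\ref{prop_Lambda}(i), there is $\theta<1$ such that
\begin{equation}\label{eq_two}
\E\,\sigma_n(x)\sigma_n(y)\le\E\,\sigma_n(0)^2\le\E Z_n^r\le C\theta^nm^n .
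\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem_Yaglom}]
Write $\eta_n=\sum_i\eta_n^i$, where $\eta_n^i$ is the family of the $i$th initial particle, and let $J$ be the number of non-empty families. If $g$ is translation invariant, $|g|\le1$ and $g(0)=0$, then $|g(\eta_n)-\sum_ig(\eta_n^i)|\le2J(J-1)$. The families are independent given the environment, so~\eqref{eq_two} yields
\begin{equation}\label{eq_add}
\big\|P^n(\eta,\cdot)-|\eta|P^n(\delta_0,\cdot)\big\|_{TV}\le C|\eta|^2\theta^nm^n .
\end{equation}
Let $\mu_n=m^{-n}P^n(\delta_0,\cdot)$. Integrating~\eqref{eq_add} against $P(\delta_0,\cdot)$ gives $\|\mu_{n+1}-\mu_n\|_{TV}\le C\theta^n$. So $\mu_n$ converges to a finite measure $\mu$ with $\mu P=m\mu$, and~\eqref{eq_add} gives the limit for general $\eta$.

If $\mu=0$, then $P^n(\delta_0,\cS)\le C(\theta m)^n$. For $\theta m<\rho<m$, the measure $G=\sum_n\rho^{-n}P^n(\delta_0,\cdot)$ is then finite and satisfies $GP\le\rho G$. This contradicts~\eqref{eq_lower}.
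\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_spread}]
Let $M_n=\max_yZ_n(0,y)$. We first check that $m^{-n}\E M_n\to0$. This is clear if $\omega$ is constant. Otherwise, write $W_{n+1}-W_n=m^{-n}\sum_ya_y(\omega_{n+1,y}/m-1)$, where the $a_y\ge0$ depend on the environment up to time $n$ and $\max_ya_y\ge M_n/(2d)$. Averaging out all terms but the one with the largest $a_y$, Jensen's inequality gives
\[\E|W_{n+1}-W_n|\ge(2d)^{-1}\,\E|\omega/m-1|\;m^{-n}\E M_n .\]
The left side tends to zero by uniform integrability.

By discarding particles, we may assume that $\eta$ has $N=\lceil m^{-n}\rceil\le2m^{-n}$ particles, at sites $x_1,\dots,x_N$. Let $\Sigma=\sum_i\sigma_n(x_i)$. By Lemma~\ref{lem_Yaglom}, $\E\Sigma\ge c_0:=\inf_n\mu_n(1)>0$. Also, $\Sigma$ is at most twice an average of variables distributed as $W_n$. By convexity and uniform integrability, there is a constant $K$ with $\E(\Sigma-2K)^+\le2\E(W_n-K)^+\le c_0/4$. Hence $\PP(\Sigma\ge c_0/2)\ge c_1:=c_0/(8K)$.

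Uniformly in $\eta$, we have $\E\max_i\sigma_n(x_i)^2\le C\theta^n$ by~\eqref{eq_two}, and also $\E\max_y\sum_iZ_n(x_i,y)\le N\E M_n\to0$. Put $c_2=1-e^{-c_0/6}$. For large $n$, with probability at least $c_1/2$ the environment therefore satisfies
\[\Sigma\ge\frac{c_0}2,\qquad\max_i\sigma_n(x_i)\le\frac{c_0}6,\qquad(2L+1)^d\max_y\sum_iZ_n(x_i,y)\le\frac{c_2}2 .\]
Fix such an environment. Split the particles into two groups such that the sum of $\sigma_n(x_i)$ over each is at least $c_0/6$. The groups evolve independently, and each has descendants at time $n$ with probability at least $c_2$. Given the evolution of the first group and a site $y$ that it occupies at time $n$, the second has a descendant within distance $L$ of $y$ with probability at most $c_2/2$. The lemma follows with $c=c_1c_2^2/4$.
\end{proof}

\section{Existence and localization of QSDs in strong disorder}\label{sec_exist}

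In this section and the next, strong disorder holds and $f<0$. Fix $\rho\in[\rho_*,1)$ and let $q=q(\rho)$. Then $\Lambda>\log\rho$ on $[0,q)$, and $2\Lambda(q/2)<\Lambda(q)=\log\rho$ by Proposition~\ref{prop_Lambda}(ii). So we can fix $s\in(0,q)$ with
\begin{equation}\label{eq_s}
2\Lambda(s/2)<\log\rho<\min_{[0,s]}\Lambda .
\end{equation}
For $\varepsilon>0$, $L\in[0,\infty]$ and finitely supported $u:\Z^d\to[0,\infty)$, define
\[V_L(u)=\sum_{x,y}\big(u(x)u(y)\big)^{s/2}e^{\varepsilon(\|x-y\|\wedge L)},\qquad V=V_\infty .\]
Note that $V_0(u)=(\sum_xu(x)^{s/2})^2$ and $V_0\le V_L\le e^{\varepsilon L}V_0$. For $\eta\in\cS$ we have $V(\eta)\ge\max\{|\eta|^s,e^{\varepsilon\diam\eta}\}$, so the sublevel sets of $V$ in $\cS$ are finite.

The first lemma makes the comparison between one and two corridors precise. The second says that it applies to every QSD, with no integrability assumed in advance.

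\begin{lemma}\label{lem_drift}
For every large enough $n$ there are $\varepsilon>0$ and $C$ such that, for all $L$,
\[\E^\eta V_L(\eta_n)\le\tfrac12\rho^nV_L(\eta)+C\|\eta\|_\infty^s .\]
The same bound holds with $\eta$ replaced by any finitely supported $u\ge0$ and $\eta_n$ replaced by $\sum_xZ_n(\cdot,x)u(x)$.
\end{lemma}

\begin{lemma}\label{lem_apriori}
Every QSD $\nu$ with survival factor $\rho$ satisfies $\nu(V_0)<\infty$.
\end{lemma}

We prove them at the end of the section. Fix $n$ and $\varepsilon$ as in Lemma~\ref{lem_drift}.

\begin{proof}[Proof of existence in Theorem~\ref{thm_main}(c)]
As in the Martin boundary approach of~\cite{BAJ}, we take a limit of normalized Green measures. Choose $\rho_N\downarrow\rho$ with $\rho<\rho_N\le\rho_1<\min_{[0,s]}e^\Lambda$, and put
\[G_N=\sum_{k\ge0}\rho_N^{-k}P^k(N\delta_0,\cdot).\]
Let $q_*=q(\rho_*)\ge q$. Starting from $N\delta_0$, we have $V_0(\eta_k)\le(2k+1)^{2d}|\eta_k|^{q_*}$. Jensen's inequality given the environment shows that $\E|\eta_k|^{q_*}\le N^{q_*}\E Z_k^{q_*}=N^{q_*}\rho_*^{k+o(k)}$. Thus $G_N$ is a finite measure, and $G_N(V_L)<\infty$ for $L<\infty$. Since $G_NP\le\rho_1G_N$, Proposition~\ref{prop_moments}(ii) gives
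\begin{equation}\label{eq_GN}
N^s\le G_N(|\eta|^s)\le CG_N(1).
\end{equation}
The terms $k<n$ contribute at most $CN^s$ to $G_N(V_L)$, and the other terms of $G_N$ add up to $\rho_N^{-n}G_NP^n$. By Lemma~\ref{lem_drift},
\[G_N(V_L)\le CN^s+\tfrac12G_N(V_L)+CG_N(|\eta|^s).\]
Using~\eqref{eq_GN} and letting $L\to\infty$, we get $G_N(V)\le CG_N(1)$, with $C$ independent of $N$.

The probability measures $\nu_N=G_N/G_N(1)$ are therefore tight, and a subsequence converges in total variation. The measure $\rho_N\nu_N-\nu_NP$ is non-negative and has mass $\rho_N/G_N(1)$, which tends to zero by~\eqref{eq_GN}. So the limit is a QSD with survival factor $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_shape}]
Let $\nu$ be any QSD with survival factor $\rho$. Its moments of order less than $q$ are finite by Proposition~\ref{prop_moments}(ii). For $L<\infty$, Lemma~\ref{lem_apriori} gives $\nu(V_L)<\infty$, and Lemma~\ref{lem_drift} gives $\nu(V_L)\le\frac12\nu(V_L)+C\nu(|\eta|^s)$. Letting $L\to\infty$, we obtain $\nu(e^{\varepsilon\diam\eta})\le\nu(V)<\infty$.

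Suppose that $\rho>\rho_*$ and that some moment of order larger than $q$ is finite. For $a>q$ close to $q$ we have $a<1$ and, by convexity, $\Lambda(a)<\log\rho$. For such $a$, the function $\sum_x\eta(x)^a\le(1+\diam\eta)^d|\eta|^a$ is $\nu$-integrable by H\"older's inequality. Then
\[\rho^k\le\E^\nu|\eta_k|^a\le\nu\Big(\sum_x\eta(x)^a\Big)\,\E Z_k^a=o(\rho^k),\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_drift}]
By~\eqref{eq_s}, $S_n(s/2)^2\le\rho^n/8$ for large $n$. Choose $\varepsilon$ with $e^{2\varepsilon n}\le2$. Let $\eta_n^{(x)}$ consist of the descendants of the particles initially at $x$, and let $Y_x=\sum_z\eta_n^{(x)}(z)^{s/2}$. Since $t\mapsto t^{s/2}$ is subadditive and particles move by at most $n$,
\[V_L(\eta_n)\le2\sum_{x,y}Y_xY_y\,e^{\varepsilon(\|x-y\|\wedge L)}.\]
Jensen's inequality given the environment yields
\[\E Y_x\le\eta(x)^{s/2}S_n(s/2),\qquad\E Y_x^2\le(2n+1)^d\eta(x)^sS_n(s).\]
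If $\|x-y\|>2n$, then $Y_x$ and $Y_y$ are independent. For the other pairs we use $2Y_xY_y\le Y_x^2+Y_y^2$. This gives
\[\E^\eta V_L(\eta_n)\le\tfrac14\rho^nV_L(\eta)+C\sum_x\eta(x)^s .\]
The last term is at most $C\|\eta\|_\infty^{s/2}V_L(\eta)^{1/2}\le\frac14\rho^nV_L(\eta)+C'\|\eta\|_\infty^s$. The second statement has the same proof, with $Z_n(\cdot,x)u(x)$ in place of $\eta_n^{(x)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_apriori}]
So far we only know that $\nu(|\eta|^s)<\infty$, so we need test functions that are dominated by $|\eta|^s$. Fix an integer $k\ge2/s$. For $\theta\in(0,1]$ define
\[U_z(u)=\Big(\sum_xu(x)^{1/k}e^{-\theta\|x-z\|}\Big)^k,\qquad U^\theta=\frac{\sum_zU_z}{\sum_ze^{-k\theta\|z\|}} .\]
The function $U^\theta$ is translation invariant, and $U^\theta(\eta)\le C_\theta|\eta|$ by H\"older's inequality. Since $1/k\le s/2$,
\begin{equation}\label{eq_Utheta}
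U^\theta(\eta)\ge e^{-k\theta\diam\eta}\Big(\sum_x\eta(x)^{1/k}\Big)^k\ge e^{-k\theta\diam\eta}\,V_0(\eta)^{1/s}.
\end{equation}
We also have $sk\Lambda(1/k)\le2\Lambda(s/2)<\log\rho$. So we can fix $\ell$ such that $S:=S_\ell(1/k)$ satisfies $(3S^k)^s\le\rho^\ell/2$.

Let $a_x=\eta(x)^{1/k}e^{-\theta\|x-z\|}$ and $Y_x=\sum_yZ_\ell(x,y)^{1/k}$. The function $U_z$ is concave. Jensen's inequality given the environment and subadditivity of $t^{1/k}$ yield
\[\E^\eta U_z(\eta_\ell)\le e^{k\theta\ell}\,\E\Big(\sum_xa_xY_x\Big)^k .\]
The $Y_x$ are bounded and have mean $S$, and they are independent at sites whose mutual distances exceed $2\ell$. Expand the power, and separate the $k$-tuples in which two sites are within distance $2\ell$. We get
\begin{align*}
\E\Big(\sum_xa_xY_x\Big)^k&\le S^k\Big(\sum_xa_x\Big)^k+C\Big(\sum_xa_x\Big)^{k-1}\max_xa_x\\
&\le2S^k\Big(\sum_xa_x\Big)^k+C'\sum_xa_x^k,
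\end{align*}
where the last step is Young's inequality. Summing over $z$ gives $P^\ell U^\theta\le3S^kU^\theta+C|\eta|$ for all small $\theta$, with $C$ independent of $\theta$. By Jensen's inequality,
\[P^\ell\big[(U^\theta)^s\big]\le\tfrac12\rho^\ell(U^\theta)^s+C|\eta|^s .\]
Every term is $\nu$-integrable, so $\nu((U^\theta)^s)\le2C\rho^{-\ell}\nu(|\eta|^s)$. Now let $\theta\to0$, and use~\eqref{eq_Utheta} and Fatou's lemma.
\end{proof}

\section{Uniqueness of the QSD with a given survival factor}\label{sec_unique}

In this section we complete the proof of Theorem~\ref{thm_main}(c). Let $\nu$ and $\nu'$ be QSDs with survival factor $\rho$. Their Laplace functionals are eigenfunctions of a dual Markov chain, and we show that the ratio of these eigenfunctions is constant. The argument is of Choquet--Deny type, in the spirit of the renewal theory for products of positive matrices~\cite{Kes}.

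For $u:\Z^d\to[0,\infty)$ and $t\ge0$ define
\[\Phi(u)=\sum_{\eta\in\cS}\nu(\eta)\sum_{z\in\Z^d}\Big(1-e^{-\sum_xu(x)\eta(x+z)}\Big),\qquad\varphi(t)=\Phi(t\delta_0).\]
Define $\Psi$ and $\psi$ in the same way from $\nu'$. Everything we prove for $(\Phi,\varphi)$ also holds for $(\Psi,\psi)$. Since $s<1$ and $\sum_x\eta(x)^s\le V_0(\eta)$, Lemma~\ref{lem_apriori} and dominated convergence give
\begin{equation}\label{eq_phi}
\varphi(t)\le Ct^s,\qquad\varphi(t)=o(t^s)\ \text{ as }t\downarrow0 .
\end{equation}
The functional $\Phi$ is non-decreasing, concave, subadditive and translation invariant. Hence, if $\sum_xu(x)^s$ and $\sum_xu'(x)^s$ are finite,
\begin{equation}\label{eq_Phi}
\varphi(|u|)\le\Phi(u)<\infty,\qquad|\Phi(u)-\Phi(u')|\le\sum_x\varphi\big(|u(x)-u'(x)|\big).
\end{equation}

Given one time layer $(Q_y)_{y\in\Z^d}$ of the environment, with means $\omega_y$, define
\[Fu(x)=-\log\sum_yp(y-x)\sum_kQ_y(k)e^{-ku(y)},\qquad Au(x)=\sum_yp(y-x)\,\omega_y\,u(y).\]
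Given this layer and $\eta_0=\eta$, the mean of $e^{-\sum u\eta_1}$ is $e^{-\sum(Fu)\eta}$. Therefore $\nu P=\rho\nu$ implies
\begin{equation}\label{eq_eigen}
\E\,\Phi(Fu)=\rho\,\Phi(u).
\end{equation}
The map $F$ is monotone, and for $0\le u\le\log B$ we have
\begin{equation}\label{eq_F}
(1-B^2\|u\|_\infty)Au\le Fu\le Au,\qquad Fu\le\log B,\qquad|Fu|\ge B^{-4}|u| .
\end{equation}
Indeed, the upper bounds follow from Jensen's inequality and from $Q(0)\ge1/B$. The lower bounds follow from $-\log z\ge1-z$, because for $0\le t\le\log B$ the quantity $\sum_kQ(k)(1-e^{-kt})$ is at least $\omega t-Bt^2/2$, and also at least $(1-Q(0))te^{-t}\ge(\omega^2/B)(t/B)$.

Let $\cU$ be the set of non-zero finitely supported $u:\Z^d\to[0,\log B]$. The \emph{dual chain} on $\cU$ is $u_k=F_k\cdots F_1u$, built from independent layers. The matrix $A_k\cdots A_1$ has the same law as $Z_k(\cdot,\cdot)$.

Let $Y=\frac12\sum_xZ_n(x,0)$. By reversing time, $Y$ stochastically dominates $Z_{n-1}/(2B)$. By Proposition~\ref{prop_moments}(i), we can choose the integer $n$ of Lemma~\ref{lem_drift} so large that
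\begin{equation}\label{eq_Y}
\E(1\wedge Y)^s>\rho^n\big(2+n\log(1/\rho)\big).
\end{equation}
We fix this $n$ and the corresponding $\varepsilon$ and $V$. By~\eqref{eq_F}, there is $t_0\in(0,1)$ such that
\begin{equation}\label{eq_lin}
u_n\ge\tfrac12A_n\cdots A_1u\qquad\text{whenever }\|u\|_\infty\le t_0 .
\end{equation}

We use three lemmas, whose proofs close the section. The first controls $\varphi$ across scales.

\begin{lemma}\label{lem_scale}
There is $C$ such that $\varphi(\alpha t)\le C\alpha^s\varphi(t)$ for all $\alpha,t\in(0,1]$.
\end{lemma}

The second says that the dual chain, weighted by $\Phi$ or by $\Psi$, passes through every small scale with a localized shape.

\begin{lemma}\label{lem_pass}
There is $M$ such that the following holds with
\[\cK=\{w\in\cU:\ B^{-4n}\le|w|\le1,\ V(w)\le M\}.\]
For every $u\in\cU$ and all $t>0$ small enough depending on $u$, there is a measure $\pi$ on $\cK$ such that
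\[\int\Phi(tw)\,\pi(dw)\ge\tfrac12\Phi(u),\qquad\int\Psi(tw)\,\pi(dw)\ge\tfrac12\Psi(u),\]
and $\int H(tw)\,\pi(dw)\le H(u)$ for every linear combination $H$ of $\Phi$ and $\Psi$ that is non-negative on $\cU$.
\end{lemma}

The third says that suitable environments make any two shapes almost equal, including their total mass. This is why no non-lattice assumption is needed. In strong disorder $\omega$ is not constant, so we can fix $a<b$ in its support. Fix $\gamma\in(0,\varepsilon]$ with $ae^\gamma<b$. Let $\cB$ be the Banach space with norm $\|w\|_*=\sum_x|w(x)|e^{\gamma\|x\|}$, and let $\cB_+$ be the set of its non-zero non-negative elements. A \emph{successor} of $w\in\cB_+$ is an image of $w$ under finitely many operators $A$ with deterministic coefficients $\omega_y\in\{a,b\}$.

\begin{lemma}\label{lem_control}
Let $w,w'\in\cB_+$ be positive at the origin, and let $\delta>0$. There are $v\in\cB_+$, $\theta\in[1,1+\delta]$, $\lambda>0$, and successors $w^{(J)}$ of $w$ and $w'^{(J)}$ of $w'$, such that $\lambda^{-J}w^{(J)}\to v$ and $\lambda^{-J}w'^{(J)}\to\theta v$ in $\cB$ as $J\to\infty$.
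\end{lemma}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm_main}(c)]
Let $R=\Psi/\Phi$, and let $r_-$ and $r_+$ be its infimum and supremum over $\cU$.

\emph{Step 1: the extreme values are approached on $\cK$.} By~\eqref{eq_Phi}, concavity and Lemma~\ref{lem_scale}, we have $c\varphi(t)\le\Phi(tw)\le C\varphi(t)$ for $w\in\cK$ and $t\le1$. So Lemma~\ref{lem_pass} shows that $\Phi(u)$ is comparable to $\pi(\cK)\varphi(t)$ and $\Psi(u)$ to $\pi(\cK)\psi(t)$, with constants that do not depend on $u$. Thus $R(u)$ is comparable to $\psi(t)/\varphi(t)$ for all small $t$. Using the same $t$ for two elements of $\cU$, we get $0<r_-\le r_+<\infty$.

Let $D=\Psi-r_-\Phi$. Given $\delta>0$, choose $u\in\cU$ with $D(u)\le\delta\Phi(u)$. For small $t$,
\[\int\big(R(tw)-r_-\big)\Phi(tw)\,\pi(dw)\le D(u)\le2\delta\int\Phi(tw)\,\pi(dw).\]
Hence $\inf_{w\in\cK}R(tw)\to r_-$ as $t\downarrow0$. In the same way, $\sup_{w\in\cK}R(tw)\to r_+$.

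\emph{Step 2: compactness.} Let $v,v'\in\cB_+$ with $\|v-v'\|_*\le1$, and let $t\le1$. By~\eqref{eq_Phi} and Lemma~\ref{lem_scale}, we have $|\Phi(tv')-\Phi(tv)|\le C\varphi(t)\|v-v'\|_*^s$ and $\Phi(tv)\ge(1\wedge|v|)\varphi(t)$. The same holds for $\Psi$. So, for every $v\in\cB_+$,
\begin{equation}\label{eq_equi}
R(tv')/R(tv)\to1\quad\text{as $v'\to v$ in $\cB_+$, uniformly in $t\in(0,1]$.}
\end{equation}
Translate $w\in\cK$ so that its maximum is at the origin. Then $B^{-4n}\le|w|\le w(0)^{1-s/2}M^{1/2}$ and $(w(0)w(x))^{s/2}e^{\varepsilon\|x\|}\le M$. So $w(0)\ge c$ and $w(x)\le Ce^{-2\varepsilon\|x\|}$, and these translates form a relatively compact subset of $\cB$. By Step~1 and~\eqref{eq_equi}, there is a sequence $t_j\downarrow0$ for which each of the sets
\[\cN_\pm=\{w\in\cB_+:\ R(t_jw)\to r_\pm\}\]
contains a function that is positive at the origin.

\emph{Step 3: the sets $\cN_\pm$ are closed under taking successors.} By monotone convergence, $r_-\le R\le r_+$ also holds on the elements of $\cB_+$ that are bounded by $\log B$. Let $w\in\cN_-$. Since $\Phi(t_jw)=O(\varphi(t_j))$, equation~\eqref{eq_eigen} gives
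\[\E\,D(F(t_jw))=\rho D(t_jw)=o(\varphi(t_j)).\]
For large $j$ we have $D(F(t_jw))\ge0$, and $\Phi(F(t_jw))\ge c\varphi(t_j)$ by~\eqref{eq_Phi} and~\eqref{eq_F}. Thus $R(F(t_jw))\to r_-$ in probability. By~\eqref{eq_F}, $F(t_jw)/t_j\to Aw$ in $\cB$ almost surely, so~\eqref{eq_equi} shows that $R(t_jAw)\to r_-$ in probability.

Now let $A^\circ$ have deterministic coefficients in $\{a,b\}$. Every neighborhood of $A^\circ w$ in $\cB$ contains $Aw$ with positive probability. By~\eqref{eq_equi} again, $R(t_jA^\circ w)\to r_-$. The proof for $\cN_+$ is the same, with $r_+\Phi-\Psi$ in place of $D$.

\emph{Step 4: conclusion.} Apply Lemma~\ref{lem_control} to the functions $w\in\cN_-$ and $w'\in\cN_+$ found in Step~2. By Step~3,
\[\frac{r_+}{r_-}=\lim_{j\to\infty}\frac{R(t_jw'^{(J)})}{R(t_jw^{(J)})}\qquad\text{for every }J.\]
Monotonicity of $\Phi$ and concavity of $\Psi$ give $R(t\theta v)\le\theta R(tv)$. Use~\eqref{eq_equi} at $v$ and at $\theta v$ with $t=t_j\lambda^J$, and let $J\to\infty$. We get $r_+/r_-\le1+\delta$. As $\delta$ is arbitrary, $\Psi=r\Phi$ on $\cU$ for a constant $r$.

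Lift $\nu$ to the measure $\bar\nu$ on finite non-empty configurations that gives every translate of $\eta$ the mass $\nu(\eta)$. For $u$ supported in a finite set $\Gamma$,
\[\Phi(u)=\sum_{\zeta\in\N_0^\Gamma\setminus\{0\}}\bar\nu(\eta|_\Gamma=\zeta)\big(1-e^{-\sum u\zeta}\big).\]
The coefficients add up to at most $|\Gamma|\,\nu(V_0)<\infty$, so they are determined by the values of $\Phi$ on $\cU$. Letting $\Gamma\uparrow\Z^d$ determines $\bar\nu$. Therefore $\nu'=r\nu$, and $r=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_scale}]
There is $\theta\in(0,1)$ with $\PP(Y>\theta)\ge\rho^n\theta^{-s}$. Otherwise we would have
\[\E(1\wedge Y)^s\le\int_0^1\big(1\wedge\rho^ny^{-1}\big)\,dy=\rho^n\big(1+n\log(1/\rho)\big),\]
contrary to~\eqref{eq_Y}. Start the dual chain from $t\delta_0$ with $t\le t_0$. By~\eqref{eq_eigen}, \eqref{eq_Phi} and~\eqref{eq_lin},
\[\rho^n\varphi(t)=\E\,\Phi(u_n)\ge\E\,\varphi(tY)\ge\rho^n\theta^{-s}\varphi(\theta t).\]
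Iteration and monotonicity prove the lemma for $t\le t_0$. For $t\in[t_0,1]$ it follows from~\eqref{eq_phi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_pass}]
Let $g(u)=(|u|\wedge t_0)^s$. We claim that, for all $u\in\cU$,
\begin{equation}\label{eq_drifts}
\E\,g(u_n)\ge2\rho^ng(u),\qquad\E\,V(u_n)\le\tfrac12\rho^nV(u)+Cg(u).
\end{equation}
For the first bound we may assume that $|u|\le t_0$, by monotonicity. Then $g(u_n)\ge g(u)(1\wedge|u_n|/|u|)^s$. By~\eqref{eq_lin}, $|u_n|/|u|$ is at least a convex combination of variables distributed as $Y$, so the bound follows from concavity and~\eqref{eq_Y}. The second bound follows from Lemma~\ref{lem_drift}, because $F\le A$ and $\|u\|_\infty^s\le Cg(u)$ on $\cU$.

Let $t<|u|\wedge t_0$, $X_j=u_{jn}$ and $\sigma=\inf\{j:|X_j|\le t\}$. Put $c_0=B^{-4n}$. By~\eqref{eq_F}, $|X_j|\ge c_0t$ for $j\le\sigma$. If $v\in\cU$ has $|v|\ge c_0t$, then concavity, Lemma~\ref{lem_scale} and~\eqref{eq_Phi} give
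\begin{equation}\label{eq_gPhi}
c_0\varphi(t)\le\varphi(c_0t)\le\frac{Ct^s}{g(v)}\,\varphi(|v|\wedge t_0)\le\frac{Ct^s}{g(v)}\,\Phi(v).
\end{equation}
Define $a_j=\rho^{-nj}\E[g(X_j);\,j<\sigma]$ and $b_j=\rho^{-nj}\E[V(X_j);\,j\le\sigma]$. The process $\rho^{-nj}\Phi(X_j)$ is a martingale. So the first bound in~\eqref{eq_drifts} and~\eqref{eq_gPhi} give, for every $k$,
\[\sum_{j<k}a_j\le\E\big[\rho^{-n(k\wedge\sigma)}g(X_{k\wedge\sigma})\big]\le\frac{Ct^s}{\varphi(t)}\,\Phi(u).\]
The second bound in~\eqref{eq_drifts} gives $b_{j+1}\le\frac12b_j+Ca_j$, and $b_0=V(u)$. By~\eqref{eq_phi}, $t^s/\varphi(t)\to\infty$ as $t\downarrow0$. Hence, for $t$ small enough depending on $u$,
\begin{equation}\label{eq_sumb}
\sum_jb_j\le2V(u)+C\sum_ja_j\le\frac{Ct^s}{\varphi(t)}\,\Phi(u),
\end{equation}
with $C$ independent of $u$ and $t$.

By~\eqref{eq_phi} and~\eqref{eq_Phi} we have $\Phi\le CV$, so $\rho^{-nk}\E[\Phi(X_k);\,k<\sigma]\le Cb_k\to0$. Optional stopping now yields
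\[\Phi(u)=\E\big[\rho^{-n\sigma}\Phi(X_\sigma);\ \sigma<\infty\big].\]
On $\{\sigma<\infty\}$ put $w=X_\sigma/t$, so that $c_0\le|w|\le1$. By~\eqref{eq_Phi} and Lemma~\ref{lem_scale},
\[\Phi(X_\sigma)\le C\varphi(t)\sum_xw(x)^s\le C\varphi(t)V(w)^{1/2}.\]
If $V(w)>M$, this is at most $CM^{-1/2}\varphi(t)t^{-s}V(X_\sigma)$. By~\eqref{eq_sumb}, the event $\{V(w)>M\}$ contributes at most $CM^{-1/2}\Phi(u)$ to the last expectation. Choose $M$ so that $CM^{-1/2}\le\frac12$, for both $\Phi$ and $\Psi$, and let
\[\pi(\cdot)=\E\big[\rho^{-n\sigma};\ \sigma<\infty,\ X_\sigma/t\in\cK\cap\cdot\,\big].\]
This gives the two lower bounds. The upper bound is optional stopping for the non-negative martingale $\rho^{-nj}H(X_j)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_control}]
Let $\Gamma=[-k,k]^d\cap\Z^d$ and $T=A''A'$, where $A'$ has coefficient $b$ on the even sites of $\Gamma$, $A''$ has coefficient $b$ on the odd sites of $\Gamma$, and all other coefficients are $a$. Then $T$ preserves parity. It differs from convolution with $a^2\,p*p$, whose norm on $\cB$ is at most $a^2e^{2\gamma}$, by an operator of finite rank that vanishes on functions supported on odd sites.

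On functions supported on even sites, comparison with the walk killed outside $\Gamma$ shows that the spectral radius $\lambda$ of $T$ is at least $b^2\cos^2(\pi/(2k+2))$. Fix $k$ so that this exceeds $a^2e^{2\gamma}$. On this subspace $T$ is then quasi-compact, and its matrix is non-negative and irreducible with positive diagonal. By the Perron--Frobenius theorem for such operators \cite[Section~V.5]{Sch}, $\lambda^{-J}T^J$ converges there in norm to a strictly positive projection of rank one. On the odd subspace it converges to zero. Thus, in operator norm on $\cB$,
\[\lambda^{-J}T^J\longrightarrow\chi(\cdot)\,h,\]
where $\chi$ is a non-negative functional, $\chi T=\lambda\chi$, $\chi(h)=1$, and both $h(y)$ and $\chi(\delta_y)$ are positive at every even site $y$.

For an even site $y\notin\Gamma$, let $T_y$ be obtained from $T$ by raising the coefficient of $A'$ at $y$ from $a$ to $b$. Then $T_yh=Th+(b/a-1)h(y)T\delta_y$, so
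\[\chi(T_yh)=\lambda\kappa,\qquad\text{where }\kappa=1+(b/a-1)\,h(y)\chi(\delta_y).\]
Since $\sum_yh(y)\chi(\delta_y)=1$, we can choose $y$ with $1<\kappa\le1+\delta$.

We claim that for each $i\ge0$ there are successors $w^{(J)}$ of $w$, obtained from $J$ factors equal to $T$ or $T_y$, with $\lambda^{-J}w^{(J)}\to\kappa^i\chi(w)h$. For $i=0$ take $T^Jw$. If $w^{(J)}$ works for $i$, then $\lambda^{-l-1-J}T^lT_yw^{(J)}\to\kappa^{i+1}\chi(w)h$ as $l,J\to\infty$, which proves the claim for $i+1$. The same holds for $w'$. Since $\chi(w)$ and $\chi(w')$ are positive, we can choose $i$ and $i'$ so that $\theta=\kappa^{i'-i}\chi(w')/\chi(w)$ lies in $[1,\kappa]$. Take $v=\kappa^i\chi(w)h$.
\end{proof}

\section{Moment exponents and the size of the population}\label{sec_polymer}

In this section we prove Propositions~\ref{prop_Lambda} and~\ref{prop_moments}. We write $Z_n(x)=Z_n(0,x)$ and $M_n=\max_xZ_n(x)$. Restarting the polymer from a maximizing site at time $n$ gives
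\begin{equation}\label{eq_restart}
M_{n+k}\ge M_nM_k',
\end{equation}
where $(M_k')$ is a copy of $(M_k)$ independent of the first $n$ layers. The same holds at stopping times. In particular $M_{j\ell}\ge e^{\xi_1+\dots+\xi_j}$, where the $\xi_i$ are i.i.d.\ copies of the bounded variable $\log M_\ell$.

Let $q>0$. The quantities $\E M_n^q$, $\E Z_n^q$ and $S_n(q)$ agree up to factors polynomial in $n$, and the first is supermultiplicative by~\eqref{eq_restart}. So they have a common exponential rate $\Lambda(q)$. For $q\le1$, the sequence $S_n(q)$ is submultiplicative because $t^q$ is subadditive, as in~\cite{CVa}. Therefore
\begin{equation}\label{eq_sandwich}
\E M_n^q\le e^{n\Lambda(q)}\le S_n(q)\le(2n+1)^d\,\E M_n^q\qquad(0<q\le1).
\end{equation}

The next proof borrows from~\cite{Ju2,JL} the idea of giving the polymer many independent chances to meet a rare peak that forms in logarithmic time.

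\begin{proof}[Proof of Proposition~\ref{prop_Lambda}]
The function $\Lambda$ is convex by H\"older's inequality, and it is Lipschitz because $B^{-n}\le Z_n\le B^n$. Changing one layer changes $\log Z_n$ by at most $2\log B$. So the inequalities of Jensen and Azuma--Hoeffding give $qf\le\Lambda(q)\le qf+2q^2\log^2B$, and $\Lambda(q)/q\downarrow f$.

Let $q_c=\sup\{q\ge0:\Lambda(q)=qf\}$. We show that $q_c\notin(0,1]$. This implies (i), since $q_c\ge1$ in weak disorder. In strong disorder $q_c<1$, so it implies $q_c=0$. This gives (ii), because a convex function vanishing at $0$ with $\Lambda(q)/q=\Lambda(q')/q'$ for some $q<q'$ is linear on $[0,q']$.

Suppose then that $0<q_c\le1$. After dividing $\omega$ by $e^f$, we have $\Lambda=0$ on $[0,q_c]$ and $\Lambda>0$ on $(q_c,\infty)$.

\emph{Step 1: high peaks are rare.} Let $\sigma=\inf\{n:M_n\ge u\}$. For $\theta<1$, the sum $\sum_n\theta^n\E M_n^{q_c}$ is finite by~\eqref{eq_sandwich}. By~\eqref{eq_restart}, it is at least $u^{q_c}\E[\theta^\sigma;\,\sigma<\infty]$ times itself. Letting $\theta\uparrow1$, we get
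\begin{equation}\label{eq_rare}
\PP\big(\textstyle\sup_nM_n\ge u\big)\le u^{-q_c}\qquad(u>0).
\end{equation}

\emph{Step 2: they can form quickly.} For every $r>q_c$ there is $C_r$ such that
\begin{equation}\label{eq_quick}
\PP\big(\textstyle\max_{k\le C_r\log u}M_k\ge u\big)\ge u^{-r}\qquad\text{for all large }u.
\end{equation}
Indeed, choose $\ell$ with $\kappa:=\log\E M_\ell^r>0$. Under the law tilted by $e^{r\xi}$, the mean $\alpha$ of $\xi=\log M_\ell$ is at least $\kappa/r$, by convexity. Put $\alpha'=\kappa/(3r)$. The law of large numbers under the tilted law gives
\[\PP\big(\xi_1+\dots+\xi_j\ge(\alpha-\alpha')j\big)\ge(1-o(1))\,e^{\kappa j/3}\,e^{-r(\alpha-\alpha')j}.\]
Taking $j=\lceil\log u/(\alpha-\alpha')\rceil$ proves~\eqref{eq_quick}.

\emph{Step 3: there are many starting points.} Fix the constants
\begin{gather*}
K_0=\frac{2(d+1)}{q_c},\qquad\delta=\frac1{8K_0},\qquad K_1=\frac{d+1}\delta,\qquad K_2=K_1+\frac{d+2}{q_c},\\
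q=q_c-\delta\ge\frac{q_c}2,\qquad r=q_c+\min\Big\{\delta,\frac1{4K_2}\Big\}.
\end{gather*}
For a large integer $N$, let $I=[N^{-K_0},N^{K_1}]$ and $u=N^{K_2}$. For $z\ge0$ outside $I$ we have $z^q\le N^{-d-1}(1+z^{q_c})$. For $0\le n<N$, \eqref{eq_sandwich} gives $S_n(q)\ge1$ and $S_n(q_c)\le(2N+1)^d$. Hence
\[\sum_x\E\big[Z_n(x)^q;\ Z_n(x)\in I\big]\ge\tfrac12 .\]
For $0\le n<N$ and $\|x\|\le N$, define $\pi_{n,x}=(Z_n(x)/u)^r\,\mathbf 1\{Z_n(x)\in I\}$. Each of these is at most $N^{-d-2}$. Moreover $z^r\ge N^{-1/4}z^q$ on $I$, and $u^{-r}\ge N^{-1/4}u^{-q_c}$. Therefore
\begin{equation}\label{eq_pi}
\sum_{n,x}\pi_{n,x}\le1,\qquad\E\sum_{n,x}\pi_{n,x}\ge\tfrac12N^{1/2}u^{-q_c}.
\end{equation}

\emph{Step 4: contradiction.} Let $h=\lceil C_r(K_0+K_2)\log N\rceil$. Let $M^{n,x}$ be the variable $\max_{k\le h}M_k$ computed from the space-time point $(n,x)$. It depends only on the environment in the box $(n,n+h]\times(x+[-h,h]^d)$. Define
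\[E_{n,x}=\{Z_n(x)\in I,\ Z_n(x)M^{n,x}\ge u\}\subseteq\{\textstyle\sup_kM_k\ge u\}.\]
Split the indices into $h(2h+1)^d$ classes, according to $n$ modulo $h$ and $x$ modulo $2h+1$. Within one class the boxes are disjoint. Order the indices of a class by increasing $n$, breaking ties arbitrarily, and let $E$ be the union of their events.

By~\eqref{eq_quick}, given the first $n$ layers and the boxes of the earlier indices, $E_{n,x}$ has probability at least $\pi_{n,x}$. Decompose $E$ according to the first event that occurs. With sums running over the class, we get
\[\PP(E)\ge\E\Big[\sum\pi_{n,x};\ E^c\Big]\ge\E\sum\pi_{n,x}-\PP(E).\]
By~\eqref{eq_rare}, each class thus contributes at most $2u^{-q_c}$ to the expectation in~\eqref{eq_pi}. So $N^{1/2}\le4h(2h+1)^d$, which is false for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_moments}]
(i) Fix $\ell$, let $X_j=\xi_1+\dots+\xi_j$, and let $a$ minimize $t\mapsto\E M_\ell^t$ over $[0,s]$. Write $\tilde\E$ for the expectation under which each $\xi_i$ is tilted by $e^{a\xi_i}$. By Jensen's inequality,
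\[\E(1\wedge Z_{j\ell})^s\ge\E\,e^{-sX_j^-}\ge(\E M_\ell^a)^j\exp\big(-a\,\tilde\E X_j^+-(s-a)\,\tilde\E X_j^-\big).\]
By the choice of $a$, we have $\tilde\E\xi_1\le0$ if $a>0$, and $\tilde\E\xi_1\ge0$ if $a<s$. So the last factor is $e^{o(j)}$. Using $Z_{n+1}\ge Z_n/B$ and~\eqref{eq_sandwich}, we obtain
\[\liminf_n\frac1n\log\E(1\wedge Z_n)^s\ge\min_{[0,s]}\Lambda-\frac{d\log(2\ell+1)}\ell .\]
Now let $\ell\to\infty$.

(ii) By (i), we can fix $n$ with $\E(1\wedge Z_n)^s\ge3\rho^n$. Given the environment, the ratio $|\eta_n|/|\eta|$ has mean $\bar Z=\sum_x\eta(x)Z_n^x/|\eta|$, and $\E(1\wedge\bar Z)^s\ge3\rho^n$ by concavity. The families are conditionally independent and $\E^{\delta_0}|\eta_n|^2\le B^n$, so $\E^\eta(|\eta_n|/|\eta|-\bar Z)^2\le B^n/|\eta|$. Hence there is $K$ such that
\[\E^\eta\big(1\wedge|\eta_n|/|\eta|\big)^s\ge2\rho^n\qquad\text{whenever }|\eta|\ge K.\]
Let $g(\eta)=(|\eta|\wedge L)^s$ with $L<\infty$. Then $g(\eta_n)\ge g(\eta)(1\wedge|\eta_n|/|\eta|)^s$, so $P^ng\ge2\rho^n(g-K^s)$ on all of $\cS$. If $\mu$ is finite and $\mu P\le\rho\mu$, it follows that
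\[\rho^n\mu(g)\ge\mu(P^ng)\ge2\rho^n\big(\mu(g)-K^s\mu(1)\big).\]
Thus $\mu(g)\le2K^s\mu(1)$, and we let $L\to\infty$.
\end{proof}

\end{document}
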